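\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{On the smoothed complexity of Delaunay triangulations\\ and convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Delaunay triangulation of $n$ points that an adversary places in the unit ball of $\R^d$ and that are then perturbed by Gaussian noise of standard deviation $\sigma$. Linear or near-linear bounds on its size are known for uniformly random points, good samples of surfaces and sets of small spread. None of these covers an arbitrary perturbed input.

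We adapt the argument by which Dadush and H\"ahnle count the facets of a normal fan that a randomly shifted segment crosses. Sliding the vertices of a face into its empty ball costs little in probability, and the faces obtained in this way can be counted by a packing argument.

In $\R^3$, we show that the largest possible expected size is $\Theta(\min\{n^2,\ n+n^{4/5}\sigma^{-3/5}\})$, for all $n$ and $\sigma$. In every fixed dimension $d\ge3$, it is linear if and only if $\sigma=\Omega(n^{-1/d})$. For the convex hull in $\R^d$, we bound the expected number of faces by $O((\ln n+\sqrt{\ln n}/\sigma)^{(d-1)/2})$, which is tight for $\sigma\ge n^{-1/d}$.
\end{abstract}

\section{Introduction}

The \emph{Delaunay triangulation} of a finite set of points in $\R^d$ consists of the simplices whose vertices lie on the boundary of a ball with no point of the set in its interior. Together with its dual, the Voronoi diagram, it is a basic tool in mesh generation and surface reconstruction. Its \emph{size} is the number of its simplices of all dimensions.

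For $n$ points in the plane the size is linear, but in $\R^d$ the worst case is $\Theta(n^{\lceil d/2\rceil})$~\cite{Klee,Seidel}. In $\R^3$, points on two skew lines already give quadratic size. The triangulations met in practice, on the other hand, are usually close to linear. Smoothed analysis~\cite{ST} was designed for discrepancies of this kind, and here it leads to the following question.

\begin{question}\label{q:main}
How large can the expected size of the Delaunay triangulation be, if $n$ arbitrary points of the unit ball are perturbed by independent Gaussian noise of standard deviation $\sigma$? How much noise is needed to make it linear?
\end{question}

The known explanations of small size restrict the input. Dwyer~\cite{Dwyer} proved a linear bound for uniformly random points in a ball. In $\R^3$, Golin and Na~\cite{GN} proved a linear bound for random points on the boundary of a convex polytope. Attali and Boissonnat~\cite{AB} did so for good samples of a polyhedral surface, and with Lieutier~\cite{ABL} they obtained $O(n\log n)$ for generic smooth surfaces.

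Erickson~\cite{E03,E05} showed that the worst case in $\R^3$ is $O(\Delta^3)$, where the \emph{spread} $\Delta$ is the ratio of the largest to the smallest distance. This does not help with noisy inputs. Even uniformly random points have spread of order $n^{2/3}$, for which the bound is quadratic.

Smoothed bounds have been obtained for the convex hull. For Gaussian noise, Damerow and Sohler~\cite{DS} bounded the expected number of its vertices by $O(\sigma^{-d}\log^{3d/2-1}n)$. Devillers, Glisse, Goaoc and Thomasse~\cite{DGGT} treated noise that is uniform in a ball in every dimension, and Gaussian noise in the plane. Their planar Gaussian upper bound was improved by Huiberts, Lee and Zhang~\cite{HLZ} to $O(\sqrt{\log n}+(\log n)^{1/4}/\sqrt\sigma)$, which matches a lower bound of~\cite{DGGT} in a wide range of $\sigma$.

Delaunay triangulations are projections of convex hulls in $\R^{d+1}$, but these results do not transfer. The lifted points lie exactly on a paraboloid, so their perturbations are not full-dimensional. We know of no earlier answer to Question~\ref{q:main} for any $d\ge3$.

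\section{Results}\label{sec:results}

We answer Question~\ref{q:main} up to constant factors in $\R^3$, and we answer its second part in every dimension. The same method gives a tight bound for convex hulls. We first state the results and then describe the method. Throughout, $d\ge2$ is fixed, $n\ge3$ and $\sigma>0$. All implied constants depend only on $d$.

\begin{definition}[Smoothed size]
A \emph{$\sigma$-perturbed set} is a tuple $X=(X_1,\dots,X_n)$ with $X_i=\bar x_i+\sigma G_i$. Here the \emph{centers} $\bar x_i$ are fixed points of the unit ball of $\R^d$, and the $G_i$ are independent standard Gaussian vectors. Taking suprema over the centers, we write
\begin{itemize}
\item $D_d(n,\sigma)$ for the expected size of the Delaunay triangulation,
\item $D_{d,k}(n,\sigma)$ for the expected number of its faces with $k$ vertices, and
\item $H_d(n,\sigma)$ for the expected number of faces of the convex hull.
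\end{itemize}
\end{definition}

\begin{theorem}[Three dimensions]\label{thm:three}
$D_3(n,\sigma)=\Theta\big(\min\{n^2,\ n+n^{4/5}\sigma^{-3/5}\}\big)$.
\end{theorem}

Thus the size is linear for $\sigma\ge n^{-1/3}$, and it can be quadratic for $\sigma\le n^{-2}$. In between it follows a single power law; at $\sigma=1/n$, for example, it is $\Theta(n^{7/5})$. The theorem is a consequence of two bounds that hold in all dimensions.

\begin{theorem}[Upper bound, see Section~\ref{sec:upper}]\label{thm:upper}
For $2\le k\le d+1$,
\[
D_{d,k}(n,\sigma)=O\big(n+n(n\sigma^d)^{-\gamma}\big),
\qquad\text{where}\quad \gamma=\frac{(k-1)(d-1)}{2kd-d+1}<\frac12 .
\]
In particular, $D_d(n,\sigma)=O(n+\sqrt n\,\sigma^{-d/2})$.
\end{theorem}

\begin{theorem}[Lower bound, see Section~\ref{sec:lower}]\label{thm:lower}
Let $d\ge3$ and $q=\lfloor(d-1)/2\rfloor$. Then
\[
D_{d,2}(n,\sigma)=\Omega\big(\min\{n^2,\ n+n(n\sigma^d)^{-q/(2d-q)}\}\big).
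\]
\end{theorem}

For $k=2$ and odd $d$, both exponents equal $(d-1)/(3d+1)$. The number of Delaunay edges is therefore determined in all odd dimensions. Both bounds depend on $\sigma$ only through $n\sigma^d$, and together they locate the threshold for linear size.

\begin{corollary}[Threshold]
Let $d\ge3$ and $\sigma=\sigma(n)$. Then $D_d(n,\sigma)=O(n)$ if and only if $\sigma=\Omega(n^{-1/d})$.
\end{corollary}

In other words, noise at the scale of the spacing of an $n$-point grid is necessary and sufficient, wherever the adversary puts the points. Our last result extends the planar bound of~\cite{HLZ} to every fixed dimension. Compared with~\cite{DS}, it counts all faces and lowers the exponent of $1/\sigma$ from $d$ to $(d-1)/2$.

\begin{theorem}[Convex hull, see Section~\ref{sec:hull}]\label{thm:hull}
$H_d(n,\sigma)=O\big((\ln n+\sqrt{\ln n}/\sigma)^{(d-1)/2}\big)$, and this is tight for all $\sigma\ge n^{-1/d}$.
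\end{theorem}

Some cases remain open. For $d\ge4$ and $\sigma$ below the threshold, we do not determine the total size of the triangulation. We also do not determine $H_d(n,\sigma)$ for $\sigma<n^{-1/d}$. Our constants grow quickly with $d$, so the results concern fixed dimension only.

\paragraph*{Sliding faces}
Dadush and H\"ahnle~\cite{DH} count the facets of a fan that a randomly shifted segment crosses. They slide each facet along a direction pointing deep into one of its cones. As the density of the shift varies slowly, the probability of a crossing is at most a fixed multiple of the measure of the region swept out. These regions are disjoint, so their measures have a bounded sum.

That argument assumes that all cones are wide. Nothing similar holds here, since the family of empty balls certifying a face can be arbitrarily thin. We let the slide itself create the room. Given a face $F$ and an empty ball through its vertices, we move these vertices a distance of about $\sigma$ into the ball. At most $d+1$ points move, so the cost in probability does not grow with $n$. In the new configuration, the ball contains the points of $F$ with a margin and contains no other point in its interior. We call such a set $F$ \emph{deep}. Deep sets own disjoint caps of a sphere, and this bounds their number in \emph{every} configuration.

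To get the right exponents, we count faces separately at each scale and location.

\begin{definition}[Windows]
A \emph{window} is a triple $\omega=(r,g,l)$ with \emph{scale} $r\in\{2^j:j\in\Z\}$, center $g\in r\Z^d$ and direction $l\in[d]$. For $t\in\{0,1,2\}$, a finite set of points $y_i$ \emph{$t$-spans} $\omega$ if
\[
\max_i\|y_i-g\|_\infty\le(9+t)r,\qquad \min_i\,(y_i-g)_l\le-(3-t)r,\qquad \max_i\,(y_i-g)_l\ge(3-t)r .
\]
\end{definition}

For $t\le1$, moving each point by at most $r$ turns a $t$-spanning set into a $(t+1)$-spanning set.

\begin{theorem}[Window bound, see Section~\ref{sec:window}]\label{thm:window}
Let $X$ be $\sigma$-perturbed, let $2\le k\le d+1$, and let $\omega$ be a window of scale $r$. Let $N(\omega)$ be the expected number of Delaunay faces with $k$ vertices that $0$-span $\omega$. Let $M(\omega)$ be the expected number of $k$-element subsets of $X$ that $2$-span $\omega$. Then
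\[
N(\omega)\le\min\Big\{M(\omega),\ C\,T(r)^{1-\frac1{2k}}M(\omega)^{\frac1{2k}}\Big\},
\qquad\text{where}\quad T(r)=\max\{1,r/\sigma\}^{(d-1)/2}
\]
and $C$ depends only on $d$.
\end{theorem}

Informally, a window in $\R^3$ that holds $m$ points is spanned by at most about $\min\{m^2,r/\sigma\}$ edges. The unit ball has room for about $r^{-3}$ windows of scale $r$. The worst scale is the one with $m^2=r/\sigma$ and $n=mr^{-3}$, and it contributes $nm=n^{4/5}\sigma^{-3/5}$ edges. We now derive the three-dimensional result from the general bounds.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $d=3$ and $k=2$, we have $\gamma=q/(2d-q)=1/5$. There are never more than $n^2$ edges, so Theorems~\ref{thm:upper} and~\ref{thm:lower} give the stated order for the number of edges. It remains to bound the other faces, for which we may assume $n\ge4$. The link of a vertex of degree $\delta$ is a triangulated disk or sphere on $\delta$ vertices. Hence the vertex lies in at most $2\delta$ tetrahedra. Summing over the vertices shows that there are at most as many tetrahedra as edges. Finally, every triangle is one of the four facets of some tetrahedron.
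\end{proof}

\paragraph*{Related Work}
The sliding argument of~\cite{DH} has its origin in the work of Bonifas and Dadush~\cite{BD} on Voronoi tilings of lattices. Our packing lemma uses the projection onto an enclosing sphere from the work of Dudley~\cite{Dudley} and of Bronshteyn and Ivanov~\cite{BI} on approximating convex bodies. We also use the standard lifting to a paraboloid~\cite{ES}.

Erickson~\cite{E05} counts Delaunay edges one scale at a time, and in~\cite{E03} he obtains lower bounds by filling space with copies of a bad configuration. We follow him on both points. The closest method in smoothed analysis is that of witnesses and collectors~\cite{DGGT}. It builds a system of regions adapted to the input and estimates how many points fall into each. In our upper bounds, the counting step is deterministic and needs no information about the centers.

\paragraph*{Organization}
Section~\ref{sec:prelims} fixes notation and states some elementary facts. Section~\ref{sec:upper} sums the window bound to prove Theorem~\ref{thm:upper}, and Section~\ref{sec:window} proves the window bound. Section~\ref{sec:lower} contains the lower bound construction, and Section~\ref{sec:hull} treats the convex hull. The proofs of the elementary facts are in Section~\ref{sec:additional}.

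\section{Notation and definitions}\label{sec:prelims}

We write $\|\cdot\|$ for the Euclidean norm and $[n]=\{1,\dots,n\}$. The letters $C,C_1,c_0$ denote positive constants depending only on $d$, and $C$ may change from line to line. A \emph{configuration} is a tuple $Y\in(\R^d)^n$. We identify $F\subseteq[n]$ with the points $Y_i$, $i\in F$. An \emph{$F$-shift of size $a$} is a tuple $v\in(\R^d)^n$ with $\|v_i\|\le a$ for $i\in F$ and $v_j=0$ for $j\notin F$.

A nonempty set $F$ is a \emph{Delaunay face} of $Y$ if some ball has the points of $F$ on its boundary and no point of $Y$ in its interior. It is a \emph{hull face} if the same holds for some halfspace. A $\sigma$-perturbed set is almost surely in general position. Its Delaunay faces are then the vertex sets of the simplices of the Delaunay triangulation, and its hull faces have at most $d$ elements. All sets of configurations defined below are semialgebraic, and hence measurable.

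\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every finite set of at least two distinct points $0$-spans some window.
\item If a closed ball contains exactly two points of $Y$, and these are distinct, then they form a Delaunay face.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:additional}.
\end{proof}

\subsection{Gaussian distribution}

In~\cite{DH}, the noise is exponential, so a bounded translation changes the density by a bounded factor. This fails in the tails of a Gaussian, and we use the following substitutes.

\begin{lemma}\label{lem:gauss}
Let $X$ be $\sigma$-perturbed.
\begin{enumerate}
\item For $v\in(\R^d)^n$, $\theta\in(0,1)$ and measurable $\cB\subseteq(\R^d)^n$,
\[
\Pr[X+v\in\cB]\le e^{\|v\|^2/(2\theta\sigma^2)}\,\Pr[X\in\cB]^{1-\theta}\,\Pr[X+v/\theta\in\cB]^{\theta}.
\]
\item Let $p_i$ be the density of $X_i$, and let $\varphi$ be the sum over $i$ of the densities of $\bar x_i+\sqrt2\sigma G_i$. If $\|x-y\|\le L\sigma$, then $\sum_ip_i(y)\le2^{d/2}e^{L^2/2}\varphi(x)$.
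\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:additional}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, we deduce Theorem~\ref{thm:upper} from the window bound. If $\sigma>1$, then $X/\sigma$ is a $1$-perturbed set with the same Delaunay faces. We may therefore assume $\sigma\le1$. Fix $k$, and for a window $\omega=(r,g,l)$ let
\[
\mu(\omega)=\sum_{i=1}^n\Pr[\|X_i-g\|_\infty\le11r].
\]
By independence, $M(\omega)\le\mu(\omega)^k$. Let $S(r)$ be the sum of $N(\omega)$ over the windows of scale $r$. By Lemma~\ref{lem:basic}, the expected number of Delaunay faces with $k$ vertices is at most $\sum_rS(r)$.

We bound $S(r)$ in two ways. The first uses that there are few points, and the second that there is little room.

\begin{lemma}\label{lem:level}
For every scale $r$,
\[
S(r)\le C\,n\,T(r)^{1-\frac1k}\qquad\text{and}\qquad S(r)\le C\,\sqrt n\;r^{-d/2}\,T(r)^{1-\frac1{2k}} .
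\]
\end{lemma}
\begin{proof}
All sums in this proof are over the windows of scale $r$. Write $T=T(r)$. In Theorem~\ref{thm:window}, use the first term if $M(\omega)\le T$ and the second otherwise. In both cases,
\[
N(\omega)\le C\,T^{1-1/k}M(\omega)^{1/k}\le C\,T^{1-1/k}\mu(\omega).
\]
Any point is within $\ell_\infty$-distance $11r$ of the centers of at most $23^dd$ windows. Hence $\sum_\omega\mu(\omega)\le Cn$, which proves the first bound.

For the second bound, it suffices by Theorem~\ref{thm:window} to show that
\begin{equation}\label{eq:room}
\sum_\omega M(\omega)^{1/(2k)}\le C\sqrt n\;r^{-d/2}.
\end{equation}
Suppose that $r\le1$, and put $\psi(g)=(1+\|g\|)^{d+1}$. Then $\sum_\omega1/\psi(g)\le Cr^{-d}$, and
\[
\sum_\omega\mu(\omega)\psi(g)\le C\sum_{i=1}^n\E\big[(1+11\sqrt d+\|X_i\|)^{d+1}\big]\le Cn .
\]
Since $M(\omega)^{1/(2k)}\le\mu(\omega)^{1/2}$, the Cauchy--Schwarz inequality gives~\eqref{eq:room}.

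Suppose now that $r>1$. A set that $2$-spans $\omega$ contains a point of norm at least
\[
\max\{r,\ \|g\|_\infty-11r\}\ge(r+\|g\|_\infty)/13 .
\]
As $\sigma\le1$, we have $\Pr[\|X_i\|\ge t]\le Ce^{-t}$ for all $t\ge0$. It follows that $M(\omega)\le Cn^ke^{-(r+\|g\|_\infty)/13}$. Summing over $g\in r\Z^d\subseteq\Z^d$ bounds the left side of~\eqref{eq:room} by $C\sqrt n\,e^{-r/(26k)}\le C\sqrt n\,r^{-d/2}$.
\end{proof}

Below the scale of the noise, Lemma~\ref{lem:level} gives $O(n)$ for each scale. The next lemma gives $O(n)$ for all these scales together.

\begin{lemma}\label{lem:small}
$\sum_{r<\sigma}S(r)\le Cn$.
\end{lemma}
\begin{proof}
Let $\Psi(a)=\min\{a^2,a^{1/2}\}$, an increasing function of $a\ge0$. For $r<\sigma$ we have $T(r)=1$, so Theorem~\ref{thm:window} and $k\ge2$ give $N(\omega)\le C\Psi(\mu(\omega))$.

Let $x\in g+[0,r)^d$. Every $y$ with $\|y-g\|_\infty\le11r$ is within distance $12\sqrt d\,\sigma$ of $x$. By the second part of Lemma~\ref{lem:gauss}, we get $\mu(\omega)\le C_1r^d\varphi(x)$. We average over $x$ and sum over $g$ and $l$ to obtain
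\[
S(r)\le C\int_{\R^d}r^{-d}\,\Psi\big(C_1r^d\varphi(x)\big)\,dx .
\]
For every $a>0$, summing two geometric series gives
\[
\sum_rr^{-d}\,\Psi(ar^d)=a\sum_r\min\{ar^d,(ar^d)^{-1/2}\}\le Ca .
\]
Therefore $\sum_{r<\sigma}S(r)\le C\int\varphi=Cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:small}, only the scales $r=\rho\sigma$ with $\rho\ge1$ remain. Put
\[
p=\frac{d-1}{2k}\qquad\text{and}\qquad\rho_*=\max\big\{1,\ (n\sigma^d)^{-1/(d-p)}\big\}.
\]
Then $T(r)=\rho^{kp}$ and $(n\sigma^d)^{-1}\le\rho_*^{\,d-p}$. The two bounds of Lemma~\ref{lem:level} become
\[
S(r)\le C\,n\,\rho^{(k-1)p}\cdot\min\big\{1,\ (\rho_*/\rho)^{(d-p)/2}\big\}.
\]
For $\rho\le\rho_*$, the exponent of $\rho$ is $(k-1)p>0$. For $\rho\ge\rho_*$, it is $(k-1)p-(d-p)/2=-(1+p)/2<0$. The sum over all these scales is thus $O(n\rho_*^{(k-1)p})$. Since $(k-1)p/(d-p)=\gamma$, this is the claimed bound. The bound on $D_d$ follows from $\gamma<1/2$ by summing over $k$.
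\end{proof}

\section{Sliding Bounds and Window Bounds}\label{sec:window}

We state the sliding argument abstractly, because it will also serve for the convex hull. In the applications, $\cA_F$ says that $F$ is a face, $\cB_F$ says that $F$ is deep, and $\cC_F$ records roughly where $F$ lies.

\begin{lemma}[Sliding]\label{lem:slide}
Let $s>0$, $\eta\in(0,1]$ and $\theta\in(0,1)$. For each $k$-element set $F\subseteq[n]$, let $\cA_F,\cB_F,\cC_F$ be measurable sets of configurations. Suppose that the following hold.
\begin{enumerate}
\item[(a)] For each $Y\in\cA_F$, there are unit vectors $\nu_i$, $i\in F$, such that $Y+v\in\cB_F$ for every $F$-shift $v$ of size $2s$ with $\|v_i-(1+\eta/2)s\nu_i\|\le\eta s/4$ for all $i\in F$.
\item[(b)] If $v$ is an $F$-shift of size $2s/\theta$ and $Y+v\in\cB_F$, then $Y\in\cC_F$.
\item[(c)] No configuration lies in more than $T$ of the sets $\cB_F$.
\end{enumerate}
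Then every $\sigma$-perturbed set $X$ satisfies
\[
\sum_F\Pr[X\in\cA_F]\le(8/\eta)^{dk}\,e^{2ks^2/(\theta\sigma^2)}\;T^{1-\theta}\Big(\sum_F\Pr[X\in\cC_F]\Big)^{\theta}.
\]
\end{lemma}
\begin{proof}
Fix $F$, and let $V$ be a uniformly random $F$-shift of size $2s$, independent of $X$. Each ball of radius $\eta s/4$ in~(a) lies in the ball of radius $2s$ about the origin and takes up a fraction $(\eta/8)^d$ of its volume. Conditioning on $X$, we get
\[
\Pr[X+V\in\cB_F]\ge(\eta/8)^{dk}\Pr[X\in\cA_F].
\]
Next we condition on $V$ instead. Since $\|V\|^2\le4ks^2$, Lemma~\ref{lem:gauss} and~(b) give
\[
\Pr[X+V\in\cB_F]\le e^{2ks^2/(\theta\sigma^2)}\,\Pr[X\in\cB_F]^{1-\theta}\,\Pr[X\in\cC_F]^{\theta}.
\]
Combine the two inequalities, sum over $F$ and apply H\"older's inequality. By~(c), we have $\sum_F\Pr[X\in\cB_F]\le T$, and the lemma follows.
\end{proof}

Condition~(c) will come from the next lemma, which bounds the number of points that can each be cut off from the others with a margin.

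\begin{lemma}[Packing]\label{lem:pack}
Let $L,t>0$, and let $y_1,\dots,y_N,u_1,\dots,u_N\in\R^d$ satisfy $\|y_i\|\le L$ and $\|u_i\|\le1$. If $\pr{u_i}{y_i-y_j}\ge t$ for all $i\ne j$, then $N\le C(1+L/t)^{(d-1)/2}$.
\end{lemma}
\begin{proof}
Assume $N\ge2$. Then the $u_i$ are nonzero, and we may scale them up to unit length. Choose $\lambda_i\ge0$ so that $z_i=y_i+\lambda_iu_i$ has norm $2L$. The triangle inequality gives $\lambda_i\ge L$. Using $\|a+b\|^2\ge4\pr{a}{b}$, we find for $i\ne j$ that
\[
\|z_i-z_j\|^2\ge4\pr{y_i-y_j}{\lambda_iu_i-\lambda_ju_j}
=4\lambda_i\pr{u_i}{y_i-y_j}+4\lambda_j\pr{u_j}{y_j-y_i}\ge8Lt .
\]
On the sphere of radius $2L$, the open caps of Euclidean radius $\sqrt{2Lt}$ about the $z_i$ are therefore disjoint. Each of them covers a fraction $\Omega(\min\{1,t/L\}^{(d-1)/2})$ of the sphere.
\end{proof}

For the rest of this section, fix $k$ and a window $\omega=(r,g,l)$, and put
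\[
\eta=\frac1{6k},\qquad\theta=\frac1{2k},\qquad s=\frac{\min\{\sigma,r\}}{16k}.
\]
For a ball $B$ with center $z$ and radius $R$, we measure depth by
\[
h_B(y)=\frac{R^2-\|y-z\|^2}{2R}.
\]
This function is positive exactly in the interior of $B$.

\begin{definition}[Deep sets]
A $k$-element set $F$ is \emph{deep} in a configuration $Y$ if it $1$-spans $\omega$ and there is a ball $B$ of radius at least $r$ with
\[
s\le h_B(Y_i)\le(1+\eta)s\quad\text{for }i\in F,\qquad h_B(Y_j)\le0\quad\text{for }j\notin F .
\]
\end{definition}

Lifting turns $h_B$ into an affine function on $\R^{d+1}$. Packing in that space would give the exponent $d/2$. We gain one dimension because every deep set straddles the same hyperplane, and this gain is what makes Theorem~\ref{thm:three} tight.

\begin{lemma}\label{lem:deep}
Every configuration has at most $C\,T(r)$ deep sets.
\end{lemma}
\begin{proof}
Translate and scale so that $g=0$ and $r=1$. This divides $h_B$ and $s$ by the original scale. It therefore suffices to prove a bound of $Cs^{-(d-1)/2}$, where now $s\le1$. Write $\hat y=(y,\|y\|^2)\in\R^{d+1}$. Let $H$ be the $d$-dimensional subspace of $\R^{d+1}$ on which the $l$-th coordinate vanishes.

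Let $F$ be deep, with ball $B$ of center $z$ and radius $R\ge1$. Then $h_B(y)=h_F(\hat y)$ for an affine function $h_F$ on $\R^{d+1}$ with gradient $u_F=(z/R,-1/(2R))$. The ball contains a point of norm at most $10\sqrt d$. Hence $\|z\|\le R+10\sqrt d$, and $\|u_F\|\le U:=2+10\sqrt d$.

We claim that there are weights $w_i\ge\eta$, $i\in F$, with sum $1$, such that
\[
y_F:=\sum_{i\in F}w_i\hat Y_i\in H .
\]
First give weight $\eta$ to each point. This contributes a number in $[-10/6,10/6]$ to the $l$-th coordinate. One point of $F$ has $l$-th coordinate at most $-2$, and another has $l$-th coordinate at least $2$. The remaining weight $5/6$ can be split between these two so as to cancel the contribution. This proves the claim. Note also that $\|y_F\|\le10\sqrt d+100d$.

Now let $F'\ne F$ be another deep set. Since $|F'|=|F|$, some element of $F'$ lies outside $F$. Its lift has weight at least $\eta$ in $y_{F'}$, and $h_F$ is nonpositive there. At all other lifted points, $h_F$ is at most $(1+\eta)s$. Hence $h_F(y_{F'})\le(1-\eta)(1+\eta)s$, whereas $h_F(y_F)\ge s$. This gives
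\[
\pr{u_F}{y_F-y_{F'}}\ge\eta^2s .
\]
As $y_F-y_{F'}\in H$, the inequality still holds when $u_F$ is replaced by its orthogonal projection onto $H$. We divide these projections by $U$ and apply Lemma~\ref{lem:pack} in $H$, with $t=\eta^2s/U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
A $0$-spanning set is also $2$-spanning, so $N(\omega)\le M(\omega)$. For the other bound we use Lemma~\ref{lem:slide}. Let $\cA_F$ consist of the configurations in which $F$ is a Delaunay face that $0$-spans $\omega$. Let $\cB_F$ consist of those in which $F$ is deep, and $\cC_F$ of those in which $F$ $2$-spans $\omega$. Condition~(b) holds because $2s/\theta\le r$. Condition~(c), with bound $C\,T(r)$, is Lemma~\ref{lem:deep}.

To check~(a), let $Y\in\cA_F$. Let $B$ be an empty ball with $F$ on its boundary, with center $z$ and radius $R$. Two points of $F$ are at distance at least $6r$, so $R\ge3r$. Take the inner normals $\nu_i=(z-Y_i)/R$, and let $v$ be as in~(a). For $i\in F$ we have
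\[
h_B(Y_i+v_i)=\pr{\nu_i}{v_i}-\frac{\|v_i\|^2}{2R}.
\]
The first term lies in $[(1+\eta/4)s,(1+3\eta/4)s]$. The subtracted term is at most $4s^2/(6r)\le s/(24k)=\eta s/4$. Hence $s\le h_B(Y_i+v_i)\le(1+\eta)s$. The points outside $F$ have not moved, so $h_B$ is still nonpositive on them. Finally, $F$ $1$-spans $\omega$ in $Y+v$, because $2s\le r$. Thus $Y+v\in\cB_F$.

Since $s\le\sigma/(16k)$, the factor $e^{2ks^2/(\theta\sigma^2)}$ is less than $2$. Lemma~\ref{lem:slide} now gives $N(\omega)\le C\,T(r)^{1-\theta}M(\omega)^\theta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We fill the unit ball with copies of the example of two skew lines, using $q$-dimensional flats in place of lines. Each copy is sampled just coarsely enough to survive the noise.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The Delaunay graph is connected, so it has at least $n-1$ edges. Let $c_0$ be a small constant, to be fixed below. If $n\sigma^d>c_0$, the claimed bound is $O(n)$ and we are done. Otherwise, let $\ell\ge1$ be the largest integer with
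\[
\ell^q\le n/2\qquad\text{and}\qquad n\sigma^d\,\ell^{2d-q}\le c_0 .
\]
Put $m=\ell^q$ and $\delta=1/\ell$. By maximality, $m=\Omega(\min\{n,(n\sigma^d)^{-q/(2d-q)}\})$. It therefore suffices to find centers for which the expected number of edges is at least $nm/8$.

\smallskip\noindent\emph{The gadget.}
Let $\Gamma=\{0,\delta,\dots,1-\delta\}^q$, and regard $\R^q\times\R^q\times\R$ as a subspace of $\R^d$. The gadget consists of the $2m$ points
\[
a_t=(t,0,0)\quad\text{and}\quad b_u=(0,u,1),\qquad t,u\in\Gamma .
\]
For $t,u\in\Gamma$, put $\zeta=(1+\|t\|^2-\|u\|^2)/2$, $z=(t,u,\zeta)$ and $R^2=\|u\|^2+\zeta^2$. Then for all $t',u'\in\Gamma$,
\[
\|a_{t'}-z\|^2=R^2+\|t-t'\|^2,\qquad\|b_{u'}-z\|^2=R^2+\|u-u'\|^2 .
\]
Let $B_{tu}$ be the ball with center $z$ and squared radius $R^2+\delta^2/2$. The gadget points and $z$ have norm at most $d$. Hence $R\le2d$, and the radius of $B_{tu}$ is at most $3d$. It follows that:
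\begin{enumerate}
\item[(i)] $a_t$ and $b_u$ lie in $B_{tu}$, at distance at least $\delta^2/(10d)$ from its boundary;
\item[(ii)] for $j\in\Z^q\setminus\{0\}$, the gadget points $a_{t+\delta j}$ and $b_{u+\delta j}$ are at distance at least $\delta^2\|j\|^2/(10d)$ from $B_{tu}$.
\end{enumerate}

\smallskip\noindent\emph{The copies.}
Let $K=\lceil(n/m)^{1/d}\rceil$. Take $\lceil n/(2m)\rceil\le K^d$ translates of the gadget by distinct vectors $10d\,w$, where $w\in\{0,\dots,K-1\}^d$. Delete points from one copy until exactly $n$ points are left. At least $n/(4m)$ copies are complete. Moreover:
\begin{enumerate}
\item[(iii)] the points of copy $w'$ are at distance at least $10d\|w-w'\|-5d\ge\|w-w'\|$ from every ball $B_{tu}$ of copy $w\ne w'$.
\end{enumerate}
All points have norm at most $10d^2K$, and we divide by this number to obtain the centers. In the unscaled picture, the noise has standard deviation
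\[
10d^2K\sigma\le20d^2\,(n\sigma^d\ell^{2d-q})^{1/d}\,\delta^2\le\varepsilon\delta^2,\qquad\text{where }\varepsilon=20d^2c_0^{1/d}.
\]

\smallskip\noindent\emph{The edges survive.}
Fix a pair $a_t,b_u$ in a complete copy. By Markov's inequality for the moment of order $2d$, a given point moves by at least $a$ with probability at most $C(\varepsilon\delta^2/a)^{2d}$. By (i)--(iii), the probability that some point enters or leaves $B_{tu}$ is at most
\[
C\varepsilon^{2d}\Big(1+\sum_{j\in\Z^q\setminus\{0\}}\|j\|^{-4d}+m\delta^{4d}\sum_{w\in\Z^d\setminus\{0\}}\|w\|^{-2d}\Big).
\]
Both series converge, and $m\delta^{4d}\le1$. We choose $c_0$ so that this probability is at most $1/2$. By Lemma~\ref{lem:basic}, the pair then forms a Delaunay edge with probability at least $1/2$. There are at least $m^2\cdot n/(4m)$ such pairs, which completes the proof.
\end{proof}

\section{The convex hull}\label{sec:hull}

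For the convex hull, halfspaces take the place of balls and no windows are needed. To get the right logarithmic factors, we let $\theta$ depend on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
\emph{Upper bound.}
Fix $k\le d$, and put $\eta=1/k$, $\theta=1/\ln n$ and $s=\sigma/\sqrt{\ln n}$. Choose $L=1+C\sigma\sqrt{\ln n}$ so that $\Pr[\max_i\|X_i\|>L]\le n^{-d}$. This event contributes at most $1$ to the expected number of hull faces with $k$ vertices.

Let $\cA_F$ say that $F$ is a hull face whose points have norm at most $L$. Let $\cB_F$ say that the points of $F$ have norm at most $L+2s$, and that for some unit vector $u_F$ and some $b\in\R$,
\[
s\le\pr{u_F}{Y_i}-b\le(1+\eta)s\quad\text{for }i\in F,\qquad\pr{u_F}{Y_j}-b\le0\quad\text{for }j\notin F .
\]
Let $\cC_F$ be the set of all configurations. Condition~(a) of Lemma~\ref{lem:slide} holds when every $\nu_i$ is the outer normal of a hyperplane supporting $F$. Condition~(b) is trivial.

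For~(c), suppose that $Y\in\cB_F\cap\cB_{F'}$ with $F\ne F'$, and let $y_F,y_{F'}$ be the centroids of the two sets. One element of $F'$ lies outside $F$, so
\[
\pr{u_F}{y_F-y_{F'}}\ge s-(1-1/k)(1+\eta)s=s/k^2 .
\]
By Lemma~\ref{lem:pack}, condition~(c) holds with some $T\ge1$ satisfying
\[
T\le C(1+L/s)^{(d-1)/2}\le C\big(\ln n+\sqrt{\ln n}/\sigma\big)^{(d-1)/2}.
\]
We have $s^2/(\theta\sigma^2)=1$ and $(n^k)^\theta=e^k$. Lemma~\ref{lem:slide} therefore gives $\sum_F\Pr[X\in\cA_F]\le CT$.

\smallskip\noindent\emph{Lower bound.}
We may assume that $n$ is large. If $\sigma\ge1/\sqrt{\ln n}$, we put all centers at the origin. The convex hull of $n$ independent standard Gaussian points in $\R^d$ has $\Theta((\ln n)^{(d-1)/2})$ facets in expectation~\cite{Raynaud}, as required.

Now let $n^{-1/d}\le\sigma<1/\sqrt{\ln n}$. Put $\delta=A(\sigma/\sqrt{\ln n})^{1/2}$, where $A$ is a large constant. Let $u_1,\dots,u_N$ be a maximal $\delta$-separated subset of the unit sphere. For large $n$ we have $\delta\le1$ and $N=\Theta(\delta^{-(d-1)})\le\sqrt n$. Let $m=\lfloor n/N\rfloor$, and put $m$ or $m+1$ centers at each $u_i$, with $n$ centers in total. We call the resulting perturbed points \emph{cluster $i$}.

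Let $Z$ be a standard normal variable, and define $\tau$ by $\Pr[Z>\tau]=1/m$. For large $n$, we have $\tau\ge\frac12\sqrt{\ln n}$. Moreover, $\Pr[Z>\tau+a]\le e^{-\tau a}/m$ for all $a\ge0$. Consider the halfspace $\{x:\pr{u_i}{x}>1+\sigma\tau\}$. With probability at least $1-1/e$, it contains a point of cluster $i$. Since $\pr{u_i}{u_j}=1-\|u_i-u_j\|^2/2$, the expected number of points of other clusters that it contains is at most
\[
2\sum_{j\ne i}\exp\Big(-\frac{\tau\|u_i-u_j\|^2}{2\sigma}\Big)\le2\sum_{j\ne i}\exp\Big(-\frac{A^2\|u_i-u_j\|^2}{4\delta^2}\Big).
\]
At most $(2t+1)^d$ of the $u_j$ are within distance $t\delta$ of $u_i$. Hence this sum is at most $1/4$ when $A$ is large enough. With probability at least $1-1/e-1/4>1/3$, the point that maximizes $\pr{u_i}{\cdot}$ thus belongs to cluster $i$. The expected number of vertices is at least $N/3=\Omega((\sqrt{\ln n}/\sigma)^{(d-1)/2})$. In the present range, this matches the upper bound.
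\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} D.~Attali and J.-D.~Boissonnat. A linear bound on the complexity of the Delaunay triangulation of points on polyhedral surfaces. \emph{Discrete Comput. Geom.} 31, 2004.

\bibitem{ABL} D.~Attali, J.-D.~Boissonnat and A.~Lieutier. Complexity of the Delaunay triangulation of points on surfaces: the smooth case. In \emph{Proc. SoCG}, 2003.

\bibitem{BD} N.~Bonifas and D.~Dadush. Short paths on the Voronoi graph and closest vector problem with preprocessing. In \emph{Proc. SODA}, 2015.

\bibitem{BI} E.~M.~Bronshteyn and L.~D.~Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math. J.} 16, 1975.

\bibitem{DH} D.~Dadush and N.~H\"ahnle. On the shadow simplex method for curved polyhedra. \emph{Discrete Comput. Geom.} 56, 2016.

\bibitem{DS} V.~Damerow and C.~Sohler. Extreme points under random noise. In \emph{Proc. ESA}, 2004.

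\bibitem{DGGT} O.~Devillers, M.~Glisse, X.~Goaoc and R.~Thomasse. Smoothed complexity of convex hulls by witnesses and collectors. \emph{J. Comput. Geom.} 7(2), 2016.

\bibitem{Dudley} R.~M.~Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10, 1974.

\bibitem{Dwyer} R.~A.~Dwyer. Higher-dimensional Voronoi diagrams in linear expected time. \emph{Discrete Comput. Geom.} 6, 1991.

\bibitem{ES} H.~Edelsbrunner and R.~Seidel. Voronoi diagrams and arrangements. \emph{Discrete Comput. Geom.} 1, 1986.

\bibitem{E03} J.~Erickson. Nice point sets can have nasty Delaunay triangulations. \emph{Discrete Comput. Geom.} 30, 2003.

\bibitem{E05} J.~Erickson. Dense point sets have sparse Delaunay triangulations, or ``\dots but not too nasty''. \emph{Discrete Comput. Geom.} 33, 2005.

\bibitem{GN} M.~J.~Golin and H.-S.~Na. On the average complexity of 3D-Voronoi diagrams of random points on convex polytopes. \emph{Comput. Geom.} 25, 2003.

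\bibitem{HLZ} S.~Huiberts, Y.~T.~Lee and X.~Zhang. Upper and lower bounds on the smoothed complexity of the simplex method. In \emph{Proc. STOC}, 2023.

\bibitem{Klee} V.~Klee. On the complexity of $d$-dimensional Voronoi diagrams. \emph{Arch. Math.} 34, 1980.

\bibitem{Raynaud} H.~Raynaud. Sur l'enveloppe convexe des nuages de points al\'eatoires dans $\R^n$. \emph{J. Appl. Probab.} 7, 1970.

\bibitem{Seidel} R.~Seidel. Exact upper bounds for the number of faces in $d$-dimensional Voronoi diagrams. In \emph{Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift}, AMS, 1991.

\bibitem{ST} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.

\end{thebibliography}

\section{Additional proofs}\label{sec:additional}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For the first part, let $\Delta>0$ be the longest side of the axis-parallel bounding box of the set, attained in direction $l$. Choose a scale $r$ with $8r\le\Delta<16r$. Choose $g\in r\Z^d$ within $\ell_\infty$-distance $r/2$ of the center of the box. All points are within $\ell_\infty$-distance $\Delta/2+r/2\le9r$ of $g$. In direction $l$, the box extends at least $\Delta/2-r/2\ge3r$ to either side of $g$.

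For the second part, shrink the ball about its center until one of the two points is on the boundary. Then shrink it by homotheties centered at that point until the other one is on the boundary as well. The resulting ball lies in the original one, so its interior contains no point of $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For the first part, let $P$ be the density of $X$ on $(\R^d)^n$. Expanding the squares in the exponents gives the identity
\[
P(y-v)=e^{(1/\theta-1)\|v\|^2/(2\sigma^2)}\,P(y)^{1-\theta}\,P(y-v/\theta)^{\theta}.
\]
Integrate over $y\in\cB$ and apply H\"older's inequality.

For the second part, we have $\|x-\bar x_i\|^2\le2\|y-\bar x_i\|^2+2L^2\sigma^2$, and hence
\[
e^{-\|y-\bar x_i\|^2/(2\sigma^2)}\le e^{L^2/2}\,e^{-\|x-\bar x_i\|^2/(4\sigma^2)} .
\]
The normalizing constants of the two densities differ by the factor $2^{d/2}$. Summing over $i$ completes the proof.
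\end{proof}

\end{document}
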